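\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{crit}{Criterion}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\lst}{\lambda_{\mathrm{st}}}

\begin{document}

\title[Overtwisted line fibrations]{Overtwisted line fibrations exist in every odd dimension greater than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker and Geiges proved that a contact structure orthogonal to a fibration of $\R^3$ by lines is standard. We strengthen this theorem and determine the dimensions in which it holds. In dimension three, the contact \emph{form} dual to the fibration is diffeomorphic to $dz+x\,dy$. In every odd dimension at least five, we give an explicit real-analytic line fibration whose orthogonal hyperplane field is an overtwisted contact structure. In every odd dimension at least seven, there are also skew, nondegenerate examples.
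\end{abstract}

\maketitle

\section{Introduction}

A \emph{line fibration} of $\R^m$ is a smooth unit vector field $V$ whose integral curves are straight lines. It is \emph{skew} if no two fibres are parallel, and \emph{nondegenerate} if $\ker dV=\R V$ everywhere. Put
\[ \alpha=\langle V,\cdot\,\rangle,\qquad \xi=\ker\alpha=V^\perp .\]
If $\xi$ is a contact structure, we say that it is \emph{induced} by $V$. In that case $V$ is the Reeb field of $\alpha$.

\subsection*{Previous results}
Harrison \cite{H19} proved that a nondegenerate line fibration of $\R^3$ induces a tight contact structure. He asked whether any line fibration can induce an overtwisted one. Becker and Geiges \cite{BG} answered this question, which was posed for $\R^3$: every induced contact structure on $\R^3$ is diffeomorphic to the standard one. Their proof identifies the form $\alpha$ when $dV$ has constant rank one. In the other cases it goes through tightness and Eliashberg's classification, and identifies only $\xi$.

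Harrison \cite{H21} then showed that a line fibration of $\R^3$ induces a contact structure if and only if $dV$ vanishes nowhere. Becker \cite{B} proved that a contact $3$-manifold with a free and proper Reeb flow is universally tight. In particular, every contact form on $\R^3$ whose Reeb field spans a line fibration is tight.

In odd dimensions at least five, Harrison \cite[Theorem 1.6]{H22} found nondegenerate line fibrations for which $\xi$ is not contact, as Gluck and Yang \cite{GY} had done for great circle fibrations. These examples do not address whether $\xi$ must be standard, or at least tight, when it \emph{is} contact. To our knowledge that question has been open in every odd dimension greater than three.

\subsection*{New results}
Our first theorem improves the conclusion of \cite{BG} from contact structures to contact forms. Its proof uses neither tightness nor Eliashberg's classification.

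\begin{thm}\label{thm:strict}
If a line fibration of $\R^3$ induces a contact structure, then there is a diffeomorphism $\Psi$ of $\R^3$ with $\Psi^*\alpha=dz+x\,dy$.
\end{thm}

This is false for the larger class of forms in Becker's theorem. If $d\lambda$ is an area form of finite total area on $\R^2$, then $dz+\lambda$ has Reeb field $\partial_z$, but the area of its orbit space distinguishes it from $dz+x\,dy$.

Our main theorem shows that the theorem of Becker and Geiges fails in every higher odd dimension, and that even tightness fails. Overtwistedness is meant in the sense of Borman, Eliashberg and Murphy \cite{BEM}. The standard contact structure on $\R^{2n+1}$ is not overtwisted \cite{BEM,N}.

\begin{thm}\label{thm:ot}
Let $n\ge2$. Give $\R^{2n+1}$ Euclidean coordinates $u,v,x,y,z$ and $a_j,c_j$, $1\le j\le n-2$. Put $P=e^u\cos v$ and $Q=e^u\sin v$. For $\kappa\in\R$ let
\[ Z_\kappa=\partial_z+P\,\partial_x+\bigl(Q+\kappa(x-zP)^2\bigr)\partial_y+\sum_{j=1}^{n-2}a_j\,\partial_{c_j}. \]
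Then $Z_\kappa/|Z_\kappa|$ is a line fibration which induces a contact structure. This contact structure is standard for $\kappa=0$ and overtwisted for every $\kappa\neq0$.
\end{thm}

These fibrations have parallel fibres. From dimension seven on, this can be avoided, so Harrison's tightness theorem for nondegenerate fibrations fails there too.

\begin{thm}\label{thm:skew}
For every $n\ge3$ there is a skew, nondegenerate line fibration of $\R^{2n+1}$ which induces an overtwisted contact structure.
\end{thm}

We do not know whether Theorem \ref{thm:skew} holds for $n=2$.

Finally, we determine which overtwisted structures occur. A contact structure on $\R^{2n+1}$ is \emph{overtwisted at infinity} if the complement of every closed ball is overtwisted.

\begin{cor}\label{cor}
For each $n\ge2$, exactly one overtwisted contact structure on $\R^{2n+1}$, up to diffeomorphism, is induced by a line fibration. It is the one that is overtwisted at infinity.
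\end{cor}

We detect overtwistedness with the following result of Casals, Murphy and Presas. Here $\lst=\frac12\sum(X_i\,dY_i-Y_i\,dX_i)$ is the standard Liouville form on $\C^l$.

\begin{crit}[{\cite[Theorem 1.1]{CMP}}]
Let $\eta$ be any overtwisted contact form on $\R^3$, and let $l\geq1$. A contact manifold of dimension $2l+3$ is overtwisted if and only if it admits a contact embedding of $(\R^3\times\C^l,\ker(\eta+\lst))$.
\end{crit}

The use of large neighbourhoods of overtwisted submanifolds goes back to Niederkr\"uger and Presas \cite{NP}. Casals \cite{C} applied it to the contactization of an overtwisted symplectization, and Steps 2 and 3 of Proposition \ref{prop:key} are a variant of that idea. The new ingredient is an explicit overtwisted hypersurface in the space of fibres, built from a nodal cubic. Passing to the space of fibres is also the viewpoint of \cite{B}.

\section{The space of fibres}

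Let $V$ be a line fibration of $\R^m$. Its flow is $\bx\mapsto\bx+tV(\bx)$. Since $|V|=1$ and $\nabla_VV=0$, we have $\alpha(V)=1$ and $i_Vd\alpha=0$.

A \emph{section} is a smooth map $j\colon B\to\R^m$ such that
\[ B\times\R\to\R^m,\qquad (b,t)\mapsto j(b)+tV(j(b)) \]
is a diffeomorphism. This diffeomorphism pulls $\alpha$ back to
\[ dt+\lambda,\qquad \lambda=j^*\alpha. \]
We call $\lambda$ the \emph{base form} of the section. The form $\alpha$ is contact if and only if $d\lambda$ is symplectic.

Sections always exist. The function $\langle\bx,V(\bx)\rangle$ increases by $t$ under the time-$t$ flow, so the inclusion of its zero set is a section.

\begin{lem}\label{lem:area}
Let $B$ be diffeomorphic to $\R^2$, and let $d\lambda$ be an area form on $B$ of infinite total area. Then some diffeomorphism $\R^3\to B\times\R$ pulls $dt+\lambda$ back to $dz+x\,dy$.
\end{lem}

\begin{proof}
By Greene and Shiohama \cite{GS}, any two area forms of infinite total area on the plane are diffeomorphic. Choose a diffeomorphism $\psi\colon\R^2\to B$ with $\psi^*d\lambda=dx\wedge dy$. Then $\psi^*\lambda=x\,dy+dg$ for some function $g$. Take $(x,y,z)\mapsto(\psi(x,y),z-g(x,y))$.
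\end{proof}

The next lemma removes the square roots that come from normalizing a vector field.

\begin{lem}\label{lem:norm}
Let $N$ be a manifold, $\beta$ a $1$-form on $N$, and $w\colon N\to\R^l$ a smooth map. Let $y$ be the coordinate on $\R^l$. The hyperplane fields
\[ \ker\Bigl(dt+\frac{\beta+w\cdot dy}{\sqrt{1+|w|^2}}\Bigr)
\qquad\text{and}\qquad \ker(dz+\beta+w\cdot dy) \]
on $N\times\R^l\times\R$ are diffeomorphic.
\end{lem}

\begin{proof}
Put $\mu=\sqrt{1+|w|^2}$, $z=t/\mu$ and $y'=y+tw/\mu$. This is a global change of coordinates. Using $w\cdot dw=\mu\,d\mu$, we get $dz+w\cdot dy'=\mu\,dt+w\cdot dy$. So $dz+\beta+w\cdot dy'$ is $\mu$ times the first form.
\end{proof}

\section{Dimension three: proof of Theorem \ref{thm:strict}}

Let $B\subset\R^3$ be a section, with base form $\lambda$. Since $B\times\R\cong\R^3$, the surface $B$ is contractible, hence diffeomorphic to $\R^2$. By Lemma \ref{lem:area} it suffices to prove that $\int_B|d\lambda|=\infty$. We do so by comparing this area with the measure of the set of planes that contain a fibre.

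Identify $(e,h)\in S^2\times\R$ with the cooriented plane $\{\langle\bx,e\rangle=h\}$, and give $S^2\times\R$ the product volume form $\mathrm{vol}$. Define
\[ E=\{(b,e)\in B\times S^2:\langle V(b),e\rangle=0\},\qquad
\Pi(b,e)=(e,\langle b,e\rangle). \]
Then $E$ is a circle bundle over $B$, and $\Pi(E)$ is the set of planes containing a fibre.

\smallskip
\emph{Step 1: $\Pi(E)$ has infinite volume.}
Since $\alpha$ is contact, $V$ is not constant. Its image is connected, so it contains linearly independent vectors $V_+$ and $V_-$. The set
\[ O=\{e\in S^2:\langle V_+,e\rangle>0>\langle V_-,e\rangle\} \]
is open and nonempty. A plane with normal $e\in O$ meets a fibre with direction $V_+$ and a fibre with direction $V_-$. So $\langle V,e\rangle$ takes both signs on that plane, and vanishes at some point of it. The fibre through that point lies in the plane. Hence $O\times\R\subset\Pi(E)$.

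\smallskip
\emph{Step 2: the volume of $\Pi(E)$ is at most $2\pi\int_B|d\lambda|$.}
At $(b,e)\in E$ put $e'=V(b)\times e$ and $A=d_bV$. Then $AV=0$, and $A$ takes values in $V^\perp$. Consider the $1$-forms
\[ \omega_1=\langle db,e\rangle,\qquad \omega_2=\langle db,e'\rangle,\qquad \vartheta=\langle de,e'\rangle \]
on $E$. The form $\vartheta$ restricts to the angle form on each circle of $E\to B$. We have
\begin{align*}
\langle de,V\rangle&=-\langle e,dV\rangle=-\langle Ae,e\rangle\,\omega_1-\langle Ae',e\rangle\,\omega_2,\\
d\langle b,e\rangle&=\omega_1+\langle b,e'\rangle\,\vartheta+\langle b,V\rangle\langle de,V\rangle .
\end{align*}
It follows that
\[ \Pi^*\mathrm{vol}=\pm\,\vartheta\wedge\langle de,V\rangle\wedge d\langle b,e\rangle
=\pm\langle Ae',e\rangle\,\vartheta\wedge\omega_1\wedge\omega_2 . \]
Since $i_Vd\alpha=0$, the pullback of $d\lambda$ to $E$ is
\[ d\alpha(e,e')\,\omega_1\wedge\omega_2=\bigl(\langle Ae,e'\rangle-\langle Ae',e\rangle\bigr)\,\omega_1\wedge\omega_2 . \]

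The flow of $V$ consists of diffeomorphisms, so $I+tA$ is invertible for all real $t$. Thus $A$ has no nonzero real eigenvalue. A real $2\times2$ matrix whose off-diagonal entries have positive product has two distinct real eigenvalues. Applying this to $A|_{V^\perp}$ gives $\langle Ae,e'\rangle\langle Ae',e\rangle\le0$, and therefore
\[ |\langle Ae',e\rangle|\le|\langle Ae,e'\rangle-\langle Ae',e\rangle| . \]
By the area formula, the volume of $\Pi(E)$ is at most
\[ \int_E|\Pi^*\mathrm{vol}|\le\int_E|\vartheta\wedge d\lambda|=2\pi\int_B|d\lambda| . \]
Together with Step 1, this proves the theorem. \qed

\section{An overtwistedness test}

Consider the nodal cubic
\[ \nu(s)=\bigl(2s-\tfrac83s^3,\ s^2-\tfrac12\bigr). \]
It is an immersion $\R\to\R^2\setminus\{0\}$. Its only double point is $\nu(\pm s_0)=(0,\frac14)$, where $s_0=\sqrt3/2$. As $s$ runs over $[-s_0,s_0]$, the curve goes from $(0,\frac14)$ through the left half-plane to $(0,-\frac12)$, and returns through the right half-plane. So this loop winds once around the origin.

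On the $(s,x)$-plane put $\rho=s^2+x^2$, and let $D=\{\rho\le2\}$. For $\delta>0$ define
\[ f_\delta\colon D\to\R^3,\qquad
f_\delta(s,x)=(p,x,q)=\bigl(\delta(2s-\tfrac83s^3),\ x,\ \rho-\tfrac12\bigr). \]
Along $f_\delta$ we have
\begin{equation}\label{eq:nu}
(p/\delta,\ q-x^2)=\nu(s).
\end{equation}
Hence $f_\delta$ is an immersion, and its only double points are $f_\delta(s_0,x)=f_\delta(-s_0,x)$.

\begin{prop}\label{prop:key}
Let $N$ be a $3$-manifold and $(p,x,q)\colon N\to\R^3$ a local diffeomorphism. For every $k\ge0$, the form
\begin{equation}\label{eq:model}
dz+p\,dx+q\,dy+\sum_{j=1}^ka_j\,dc_j
\end{equation}
is a contact form on $N\times\R^2_{y,z}\times\R^{2k}_{a,c}$. If, for some $\delta>0$, the map $f_\delta$ has an injective continuous lift $\tilde f\colon D\to N$, then the contact structure is overtwisted.
\end{prop}

\begin{proof}
The form is the pullback of the standard contact form by a local diffeomorphism, so it is contact. Suppose that $\tilde f$ exists. It is an injective immersion of a compact disc, hence a smooth embedding.

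\smallskip
\emph{Step 1: an overtwisted hypersurface in $N\times\R_y$.}
Put $\sigma=s\,dx-x\,ds$. Expanding both sides verifies the identity
\[ (2s-\tfrac83s^3)\,dx=(1-\rho)\sigma+2xs\,d\rho+d\bigl(xs-\tfrac53xs^3-x^3s\bigr). \]
Consider the embedding
\[ i\colon D\times\R\to N\times\R_y,\qquad i(s,x,w)=\bigl(\tilde f(s,x),\ w+2\delta xs\bigr), \]
whose image is $\tilde f(D)\times\R$. The identity gives $i^*(p\,dx+q\,dy)=\eta+dg$, where
\begin{align*}
\eta&=\delta(1-\rho)\,\sigma+(\rho-\tfrac12)\,dw,\\
g&=\delta\bigl(xs-\tfrac53xs^3-x^3s+2xs(\rho-\tfrac12)\bigr).
\end{align*}
Since $d\sigma=2\,ds\wedge dx$ and $d\rho\wedge\sigma=2\rho\,ds\wedge dx$, we find
\begin{align*}
d\eta&=\delta(2-4\rho)\,ds\wedge dx+d\rho\wedge dw,\\
\eta\wedge d\eta&=-\delta\bigl(\rho^2+(1-\rho)^2\bigr)\,ds\wedge dx\wedge dw .
\end{align*}
So $\eta$ is a contact form on $D\times\R$.

Let $M=\{\rho<2\}\times\R$, which is diffeomorphic to $\R^3$. The disc $\{\rho\le1,\ w=0\}\subset M$ is tangent to $\ker\eta$ at its centre and along its boundary, and its characteristic foliation is radial elsewhere. It is therefore an overtwisted disc.

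The Reeb field $R$ of $\eta$ is invariant under translation in $w$. It preserves $\rho$, because $i_{\partial_w}d\eta=-d\rho$. Thus $R$ is tangent to each level set of $\rho$ and bounded on it. Hence $R$ is complete on $M$.

\smallskip
\emph{Step 2: a collar of uniform width.}
The function $g$ does not depend on $w$. Extend $g\circ\tilde f^{-1}$ from $\tilde f(D)$ to a smooth function $\tilde g$ on $N$, and put
\[ \Lambda=p\,dx+q\,dy-d\tilde g . \]
Then $d\Lambda$ is symplectic on $N\times\R_y$, and $i^*\Lambda=\eta$. Let $Y$ be the Liouville field, defined by $i_Yd\Lambda=\Lambda$. It is transverse to $\tilde f(D)\times\R$, because $\eta$ is contact.

The form $\Lambda$ is invariant under translation in $y$. So $Y=\bar Y+H\partial_y$, where $\bar Y$ is a vector field on $N$ and $H$ is a function on $N$. The field $\bar Y$ is transverse to the compact embedded disc $\tilde f(D)$. Its flow therefore embeds $D\times(-\tau_0,\tau_0)$ in $N$ for some $\tau_0>0$.

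The flow $Y^\tau$ is obtained from that of $\bar Y$ by integrating $H$. So it is defined on all of $\tilde f(D)\times\R$ for $|\tau|<\tau_0$, and
\[ M\times(-\tau_0,\tau_0)\to N\times\R_y,\qquad (m,\tau)\mapsto Y^\tau(i(m)) \]
is an open embedding. It pulls $\Lambda$ back to $e^\tau\eta$.

Put $z'=z+\tilde g$, $r=e^{-\tau}$ and $a_j'=ra_j$. On the product of this collar with $\R_z\times\R^{2k}$, the form \eqref{eq:model} becomes
\[ e^\tau(\eta+\gamma),\qquad \gamma=r\,dz'+\sum_ja_j'\,dc_j . \]
Here $\gamma$ is a form on $S=I\times\R\times\R^{2k}$, where $I=(e^{-\tau_0},e^{\tau_0})$. We have shown that our contact manifold contains $(M\times S,\ker(\eta+\gamma))$ as an open subset.

\smallskip
\emph{Step 3: straightening the strip.}
Choose a diffeomorphism $\chi\colon\R\to I$. The map $(X_1,X_2)\mapsto(\chi(X_1),X_2/\chi'(X_1))$ is an area-preserving diffeomorphism $\R^2\to I\times\R$. So there is a diffeomorphism $\psi\colon\C^{k+1}\to S$ with $\psi^*d\gamma=d\lst$. Write $\psi^*\gamma=\lst+dG$.

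Since the Reeb flow $R^t$ of $\eta$ is complete, the map
\[ M\times\C^{k+1}\to M\times S,\qquad (m,\zeta)\mapsto\bigl(R^{-G(\zeta)}(m),\psi(\zeta)\bigr) \]
is a diffeomorphism. It pulls $\eta+\gamma$ back to
\[ (\eta-dG)+(\lst+dG)=\eta+\lst . \]
As $\eta$ is an overtwisted contact form on $M\cong\R^3$, the criterion of Casals, Murphy and Presas applies.
\end{proof}

\section{Proofs of Theorem \ref{thm:ot} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:ot}]
The functions $u$, $v$, $a_j$ and $x-zP$ are constant along each line $t\mapsto\bx+tZ_\kappa(\bx)$. So $Z_\kappa$ is constant along these lines, and they are its integral curves. Thus $Z_\kappa/|Z_\kappa|$ is a line fibration. Its orthogonal hyperplane field is the kernel of
\[ \zeta_\kappa=dz+P\,dx+\bigl(Q+\kappa(x-zP)^2\bigr)\,dy+\sum_ja_j\,dc_j . \]

\emph{The case $\kappa=0$.}
Write $-x\,dP-y\,dQ=X\,du+Y\,dv$. The map $(u,v)\mapsto(P,Q)$ is a local diffeomorphism, so $(x,y)\mapsto(X,Y)$ is a linear isomorphism for each $(u,v)$. With $z'=z+Px+Qy$ we obtain global coordinates in which
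\[ \zeta_0=dz'+X\,du+Y\,dv+\sum_ja_j\,dc_j . \]
This is the standard contact form.

\smallskip
\emph{Reduction to $\kappa=1$.}
The map $(v,y)\mapsto(-v,-y)$ pulls $\zeta_\kappa$ back to $\zeta_{-\kappa}$. For $\kappa>0$, multiplying $x,y,z$ and all $c_j$ by $\kappa^{-1/2}$ pulls $\zeta_\kappa$ back to $\kappa^{-1/2}\zeta_1$.

\smallskip
\emph{A normal form for $\kappa=1$.}
First let $n=2$. The hyperplane $\{z=0\}$ is a section. On $N=\R^3_{u,v,x}$ define
\[ p=\frac{P}{\sqrt{1+P^2}},\qquad q=\frac{Q+x^2}{\sqrt{1+P^2}} . \]
The base form of the section is
\[ \frac{P\,dx+(Q+x^2)\,dy}{\sqrt{1+P^2+(Q+x^2)^2}}=\frac{p\,dx+q\,dy}{\sqrt{1+q^2}} . \]
By Lemma \ref{lem:norm}, a diffeomorphism $N\times\R^2\to\R^5$ pulls $\zeta_1$ back to $\phi\cdot(dz+p\,dx+q\,dy)$, where $\phi$ is a nowhere vanishing function. For general $n$, apply this diffeomorphism to the first five coordinates and multiply each $a_j$ by $\phi$. Then $\zeta_1$ pulls back to $\phi$ times the form \eqref{eq:model}, with $k=n-2$.

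\smallskip
\emph{The hypotheses of Proposition \ref{prop:key}.}
The map $(u,v,x)\mapsto(P,Q,x)$ is a smooth covering of $(\R^2\setminus\{0\})\times\R$. The map $(P,Q,x)\mapsto(p,x,q)$ is a diffeomorphism from $\R^3$ onto the slab $\{|p|<1\}$. Consequently $(p,x,q)$ is a smooth covering map from $N$ onto
\[ \Omega=\{|p|<1\}\setminus\{p=0,\ q=x^2\} . \]
In particular it is a local diffeomorphism, so $\zeta_1$ is a contact form.

For small $\delta$, equation \eqref{eq:nu} shows that $f_\delta(D)\subset\Omega$. Since $D$ is simply connected, $f_\delta$ has a lift $\tilde f\colon D\to N$. Suppose that $\tilde f$ is not injective. Then $\tilde f(-s_0,x)=\tilde f(s_0,x)$ for some $x$, so $s\mapsto\tilde f(s,x)$, $|s|\le s_0$, is a loop in $N=\R^3$. Its projection is contractible in $\Omega$.

On the other hand, the map $\Omega\to\R^2\setminus\{0\}$ given by $(p/\delta,q-x^2)$ sends this projection to $\nu|_{[-s_0,s_0]}$, which has winding number one. This contradiction shows that $\tilde f$ is injective. By Proposition \ref{prop:key}, $\ker\zeta_1$ is overtwisted.
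\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Existence is Theorem \ref{thm:ot}. Suppose that a line fibration induces an overtwisted contact structure. Its flow preserves $\alpha$ and moves each compact set out of any given ball. An overtwisted disc is compact, so the structure is overtwisted at infinity.

Two contact structures on an open manifold that are overtwisted at infinity and homotopic as almost contact structures are diffeomorphic. This is due to Eliashberg \cite{E} in dimension three, and follows in general from \cite{BEM}; see \cite[Lemma 19]{PPP}. Since $\R^{2n+1}$ is contractible and $SO(2n+1)/U(n)$ is connected, any two almost contact structures on $\R^{2n+1}$ inducing the same orientation are homotopic. The orientations can be matched by a reflection. This proves uniqueness.
\end{proof}

\section{Skew examples: proof of Theorem \ref{thm:skew}}

We construct a degenerate overtwisted model that satisfies the contact condition uniformly, and then perturb it. The perturbed fibrations are built with the following lemma.

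\begin{lem}\label{lem:ext}
Let $V$ be a line fibration of $\R^m$, with a section $j\colon B\to\R^m$ and base form $\lambda$. Let $F\colon B\times\R^l\to\R^l$ be smooth. Suppose that $c\mapsto c+tF(b,c)$ is a diffeomorphism of $\R^l$ for all $b\in B$ and $t\in\R$.

Then the lines through $(j(b),c)$ with direction $(V(j(b)),F(b,c))$ form a line fibration of $\R^{m+l}$. It has the section $j\times\mathrm{id}$, with base form
\[ \frac{\lambda+F\cdot dc}{\sqrt{1+|F|^2}} . \]
If $V$ is skew and nondegenerate, and every $F(b,\cdot)$ is an injective immersion, then the new fibration is skew and nondegenerate.
\end{lem}

\begin{proof}
The map $(b,c,t)\mapsto\bigl(j(b)+tV(j(b)),\,c+tF(b,c)\bigr)$ is a diffeomorphism: its first component smoothly determines $(b,t)$, and its second then smoothly determines $c$. Normalizing the direction vector gives the fibration and its base form.

A fibration is skew and nondegenerate exactly when its direction map, from a section to projective space, is an injective immersion. Under the last hypothesis this holds for $(b,c)\mapsto[V(j(b)):F(b,c)]$. Indeed, the first $m$ homogeneous coordinates determine $b$, and the others then determine $c$. The same argument applies to tangent vectors.
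\end{proof}

Fix $n\ge3$ and put $k=n-2\ge1$.

\smallskip
\emph{Step 1: the first three coordinates.}
Apply Lemma \ref{lem:ext} to the fibration of $\R^1$ by one line, with $F(c_1,c_2)=(-c_2,c_1)$. We obtain the familiar skew, nondegenerate Hopf line fibration $V_H$ of $\R^3$. Its base form $\lambda_H$ satisfies
\[ d\lambda_H=(2+|c|^2)(1+|c|^2)^{-3/2}\,dc_1\wedge dc_2, \]
so $V_H$ induces a contact structure.

Let $\Sigma=(-1,1)\times\R$, with coordinates $(a,\theta)$. For each $\varepsilon>0$, the form $\varepsilon\,da\wedge d\theta$ has infinite area. By Theorem \ref{thm:strict} and Lemma \ref{lem:area}, a diffeomorphism $\Sigma\times\R\to\R^3$ pulls the contact form of $V_H$ back to $dt+\varepsilon a\,d\theta$. It carries the Reeb field $\partial_t$ to $V_H$. Hence $V_H$ has a section
\[ j_\varepsilon\colon\Sigma\to\R^3\quad\text{with base form}\quad\varepsilon a\,d\theta . \]

\emph{Step 2: periodic data.}
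Choose $L>0$ with $e^{-L}<|\nu(s)|<e^L$ for $|s|\le\sqrt2$, and put $\delta=\frac12e^{-2L}$. Choose a smooth periodic function $h$ with $h(x)=x^2$ for $|x|\le2$. For $|a|<2$ and $\theta,x\in\R$, define
\[ p=\delta e^{La}\cos\theta,\qquad q=e^{La}\sin\theta+h(x). \]
Then $|p|\le\frac12$, the function $q$ is bounded, and $(a,\theta,x)\mapsto(p,x,q)$ is a local diffeomorphism.

Write $\nu(s)=e^{La(s)}(\cos\theta(s),\sin\theta(s))$ with $\theta(s)$ continuous. Then $(s,x)\mapsto(a(s),\theta(s),x)$ is a lift of $f_\delta$ to $N=\Sigma\times\R_x$. It is injective, because $\theta(s_0)-\theta(-s_0)=2\pi$. So Proposition \ref{prop:key} applies to $N$.

Introduce variables $\varphi=(\varphi_1,\dots,\varphi_k)\in\R^k$. Put $r_0=q$, and define recursively
\[ w_{j-1}=(R_j+r_{j-1})\sin\varphi_j,\qquad r_j=(R_j+r_{j-1})\cos\varphi_j\qquad(1\le j\le k), \]
where $R_j$ is a constant greater than $\sup|r_{j-1}|$. Finally put $w_k=r_k$. Each step $(r_{j-1},\varphi_j)\mapsto(w_{j-1},r_j)$ is a polar coordinate map with positive radius. Hence
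\[ w=(w_0,\dots,w_k)=W(q,\varphi), \]
where $W$ is a local diffeomorphism that is periodic in each $\varphi_j$. Note that $w_0$ depends only on $q$ and $\varphi_1$.

\smallskip
\emph{Step 3: the fibrations.}
Order the coordinates of $\R^{2k+2}$ as
\[ c=(c_1,\dots,c_{2k+2})=(x,\varphi_1,\dots,\varphi_k,y_0,\dots,y_k), \]
and group them into consecutive pairs. On $B=\Sigma\times\R^{2k+2}$ define
\begin{align*}
F_0&=(1-p^2)^{-1/2}\,(p,0,\dots,0,w_0,\dots,w_k),\\
\Phi&=(-\tanh c_2,\ \tanh c_1,\ \dots,\ -\tanh c_{2k+2},\ \tanh c_{2k+1}),\\
F_\varepsilon&=F_0+\varepsilon\Phi .
\end{align*}

Each pair of components of $F_0$ depends only on $(a,\theta)$ and on strictly earlier pairs of coordinates. There are three cases to check.
\begin{itemize}
\item The first $k+1$ components do not depend on $c$.
\item The component in position $k+2$ depends on $c$ only through the first pair $(x,\varphi_1)$, and $k+2\ge3$. This is where we use $n\ge3$.
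\item The components in positions at least $k+3$ depend on $c$ only through positions at most $k+1$.
\end{itemize}

The planar map $T(c_1,c_2)=(-\tanh c_2,\tanh c_1)$ is an injective immersion. For each real $t$, the map $\mathrm{id}+tT$ has Jacobian determinant at least $1$. It is proper, since $T$ is bounded, so it is a diffeomorphism of $\R^2$.

Let $\varepsilon>0$ and $b\in\Sigma$. Solving one pair at a time shows that $c\mapsto c+tF_\varepsilon(b,c)$ is a diffeomorphism for every $t$, and that $F_\varepsilon(b,\cdot)$ is an injective immersion. Apply Lemma \ref{lem:ext} to $V_H$, $j_\varepsilon$ and $F_\varepsilon$. We obtain a skew, nondegenerate line fibration $V_\varepsilon$ of $\R^{2k+5}=\R^{2n+1}$, with base form
\[ \lambda_\varepsilon=\frac{\varepsilon a\,d\theta+F_\varepsilon\cdot dc}{\sqrt{1+|F_\varepsilon|^2}} \]
on $B$. This formula defines a smooth family of forms on the fixed manifold $B$, including at $\varepsilon=0$. It remains to show that $\xi_\varepsilon=\ker(dt+\lambda_\varepsilon)$ is an overtwisted contact structure on $B\times\R$ for small $\varepsilon>0$.

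\smallskip
\emph{Step 4: the limit $\varepsilon=0$.}
Since $1+|F_0|^2=(1+|w|^2)/(1-p^2)$, we have
\[ \lambda_0=\frac{p\,dx+w\cdot dy}{\sqrt{1+|w|^2}} . \]
By Lemma \ref{lem:norm}, $\xi_0$ is diffeomorphic to $\ker(dz+p\,dx+w\cdot dy)$. Define $Y_0,\dots,Y_k$ by
\[ y\cdot dw=Y_0\,dq+\sum_{j=1}^kY_j\,d\varphi_j, \]
that is, $Y=(DW)^{\mathsf T}y$. Put $z'=z+w\cdot y-qY_0-\sum_{j=1}^k\varphi_jY_j$. Since $DW$ is invertible, $(y,z)\mapsto(Y,z')$ is a global change of coordinates. It gives
\[ dz+p\,dx+w\cdot dy=dz'+p\,dx+q\,dY_0+\sum_{j=1}^k\varphi_j\,dY_j . \]
By Step 2 and Proposition \ref{prop:key}, $\xi_0$ is an overtwisted contact structure on $B\times\R$. The same computation shows that $d\lambda_0$ is symplectic on the larger region $|a|<2$.

\smallskip
\emph{Step 5: small $\varepsilon$.}
The coefficients of $\lambda_0$ are independent of $y$, and periodic in $\theta$, $x$ and each $\varphi_j$. By compactness, the Pfaffian of $d\lambda_0$ in the coordinates $(a,\theta,c)$ is bounded away from zero on $\{|a|\le1\}$.

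The maps $a$, $F_0$ and $\Phi$ are bounded on $B$, as are their first derivatives. So the coefficients of $d\lambda_0$ are bounded, and those of $d\lambda_\varepsilon-d\lambda_0$ are $O(\varepsilon)$ uniformly on $B$. Hence there is $\varepsilon_0>0$ such that $\xi_\varepsilon$ is a contact structure on all of $B\times\R$ for $0\le\varepsilon\le\varepsilon_0$.

Let $U\subset B\times\R$ be a relatively compact open neighbourhood of an overtwisted disc for $\xi_0$. The proof of Gray's stability theorem \cite[Theorem 2.2.2]{G} gives a smooth $\varepsilon$-dependent vector field whose flow, wherever it is defined, carries $\xi_0$ to $\xi_\varepsilon$. Since $\overline U$ is compact, the flow is defined on $U$ for all sufficiently small $\varepsilon$. It embeds $(U,\xi_0)$ in $(B\times\R,\xi_\varepsilon)$.

Thus $V_\varepsilon$ induces an overtwisted contact structure for all sufficiently small $\varepsilon>0$. \qed

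\end{document}
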